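# A Simpler Proof of the Resolution Theorem for 8 General Fat Points of $\mathbf P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract:** A theorem of Fitchett, Harbourne and Holay determines, in any characteristic, the graded Betti numbers of every fat point ideal supported at 8 or fewer general points of $\mathbf P^2$. We give a simpler proof. The case analysis that makes up most of the original is replaced by one exact sequence, which comes from the linear syzygy of the cubics through seven of the points. We also prove the parts of the theorem that concern more than 8 points, closing a gap in the original argument.

## 1. Introduction

The graded Betti numbers of $n$ general fat points of $\mathbf P^2$, with arbitrary multiplicities, are known only for small $n$. Nagata [N] found the Hilbert function for $n\le9$. The resolution is due to Catalisano [C] for $n\le5$, to Fitchett [F2] for $n=6$, to Harbourne [H4] for $n=7$, and to Fitchett, Harbourne and Holay [FHH] for $n=8$. Later work [GHI1, GHI2] studies the problem through the cotangent bundle, but we know of no second proof of the 8 point theorem. This paper gives one, which uses none of the results on resolutions for $n\le 7$.

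Let $p_1,\dots,p_n$ be distinct points of $\mathbf P^2$ over an algebraically closed field $k$, and let $R=k[\mathbf P^2]$. The fat point scheme $Z=\sum m_ip_i$ has ideal $I_Z=\bigcap I(p_i)^{m_i}$. Its graded Betti numbers can be read off from its Hilbert function and the ranks of the maps $(I_Z)_d\otimes R_1\to(I_Z)_{d+1}$.

Let $X$ be the blow up of the points, with canonical class $K$. The pullback $L$ of a line and the curves $E_i$ over the points form an *exceptional configuration*. We identify divisors with their classes and write $(d;m_1,\dots,m_n)$ for $dL-\sum m_iE_i$, with exponents for repeated entries. For $F=(d;m_1,\dots,m_n)$, the map above becomes
$$\mu_F:H^0(F)\otimes H^0(L)\to H^0(F+L).$$
The class $F$ is *monotone* if $m_1\ge\dots\ge m_n$. An *exceptional curve* is a smooth rational curve of self-intersection $-1$.

Following [FHH], call $X$ *good* if it carries a smooth irreducible anticanonical curve $D$ and satisfies two conditions:

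* (A1) every integral curve of negative self-intersection is exceptional or equal to $D$;
* (A2) $h^1(G)=0$ for every effective nef divisor $G$.

These hold for $n\le8$ general points [H2], and for any number of points on a smooth cubic when $\operatorname{Pic}X\to\operatorname{Pic}D$ is injective [H3].

Let $\Gamma_X$ be the set of integral curves $C$ with $h^0(C)=1$. Put $\lambda_{E_i}=\Lambda_{E_i}=0$. For any other $C\in\Gamma_X$, put $d_C=C\cdot L$, $m_C=\max_iC\cdot E_i$ and
$$\Lambda_C=\max(m_C,\,d_C-m_C),\qquad \lambda_C=\min(m_C,\,d_C-m_C),$$
except that $\lambda_C$ is replaced by $\max(\lambda_C,2)$ if $C$ is not smooth and rational. Thus $\lambda_D=\Lambda_D=2$.

Most of [FHH] is devoted to part (c) of the theorem below. The proof there uses the 7 point theorem of [H4], the splitting types of 15 kinds of rational curves of square 0, generators for a semigroup of nef classes, and inductions along several infinite families. We need none of these. We show instead that the syzygy of the cubics through seven points presents the pulled back cotangent bundle as an extension of two line bundles. After twisting, both have the form $K+A$ with $A$ nef. Their first cohomology vanishes unless one of the classes $A$ degenerates, and this degeneration produces exactly the family in (c)(ii).

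Several ingredients are borrowed. The use of the cotangent bundle goes back to Hirschowitz (see [GHI2]). Lemmas 2.3 and 2.4 are sheaf forms of bounds of Ascenzi [A], Fitchett [F1] and Harbourne [H4, H5], and the formula in (c)(i) is from [H4]. The seven point syzygy is classical. The relation $2P=H+K+L$ of Section 3 is an instance of the semi-adjoint formula of [GHI3], where linear syzygies are used to detect unbalanced splitting. What is new is the use of this syzygy to prove surjectivity in all the remaining cases at once.

**Theorem 1.1** ([FHH]): *Let $F$ be a monotone divisor on a good surface $X$.*

*(a) If $F\cdot C\ge\Lambda_C$ for every $C\in\Gamma_X$, then $\mu_F$ has maximal rank, so $\dim\operatorname{cok}\mu_F=\max(0,\,h^0(F+L)-3h^0(F))$.*

*(b) If $C\in\Gamma_X$ and $F\cdot C<\lambda_C$, then $\dim\ker\mu_F=\dim\ker\mu_{F-C}$.*

*(c) If $n=8$ and neither (a) nor (b) applies, then one of the following holds:*

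* *(i) $F\cdot(L-E_1-E_2)=0$, and $\dim\operatorname{cok}\mu_F=h^1(F-L+E_1)+h^1(F-L+E_2)$;*
* *(ii) $F=(3;1^7,0)+r(8;3^7,1)$ with $r\ge1$, and $\dim\operatorname{cok}\mu_F=r$, $\dim\ker\mu_F=r+1$;*
* *(iii) $\mu_F$ has maximal rank, and $\dim\operatorname{cok}\mu_F=\max(0,\,F\cdot L+F\cdot K-F^2)$.*

**Proof:** Parts (a), (b) and (c) follow from Propositions 2.7, 2.5 and 3.2, respectively. The last of these shows moreover that $\mu_F$ is surjective whenever (i) and (ii) fail. ◇

For $n\le8$ the whole proof lies in Sections 2 and 3. Section 4 is needed only for part (a) with $n\ge9$, and it treats a case that the original argument misses. That argument (we refer throughout to the arXiv version of [FHH]) claims that $F-L+E_1$ is nef, using the inequality $\Lambda_C\ge(L-E_1)\cdot C$. This inequality can fail when $C\cdot E_1<m_C$, and Example 5.2 shows that $h^1(F-L+E_1)$ can in fact be nonzero.

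## 2. The Reduction and the Nice Case

This section treats the reduction (b) and the nice case (a). From now on $X$ is good. An effective class has $h^2=0$, so an effective nef class $G$ has $h^0(G)=\chi(G)=(G^2-K\cdot G)/2+1$. We use the Hodge index theorem in this form: two nonzero effective classes of nonnegative square have positive product, unless they are proportional and of square 0.

We first recall Cremona reduction [N, H1]. For $n\ge3$ the *simple roots* are $\beta_0=L-E_1-E_2-E_3$ and $\beta_i=E_i-E_{i+1}$ for $1\le i<n$. The reflections $x\mapsto x+(x\cdot\beta_i)\beta_i$ generate a group $W$. They correspond to a quadratic transformation and to reorderings of the points. By (A1), no exceptional configuration has three collinear points. So by induction each $w\in W$ gives an exceptional configuration $L'=wL$, $E_i'=wE_i$, with simple roots $\beta_i'=w\beta_i$, in which each $L'-E_i'-E_j'$ is an exceptional curve. By a *configuration* we mean one of these.

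A class $G=\delta L'-\sum g_iE_i'$ is *standard* in this configuration if all $G\cdot\beta_i'\ge0$, that is, if $g_1\ge\dots\ge g_n$ and $\delta\ge g_1+g_2+g_3$. We always have
$$G=g_3D+(\delta-g_1-g_2-g_3)L'+\sum_{i\le2}(g_i-g_3)(L'-E_i')+\sum_{i>3}(g_3-g_i)E_i'.\tag{1}$$
Hence a standard class with $g_3\ge0$ is effective, and it meets every integral curve other than $D$ and the $E_i'$ nonnegatively.

The next lemma is well known; we include its proof for completeness.

**Lemma 2.1:** *(a) $\Gamma_X$ consists of the exceptional curves, together with $D$ if $n\ge9$.*

*(b) If $n\ge2$ and $G\cdot C\ge0$ for all $C\in\Gamma_X$, then $G$ is effective and nef, so $h^1(G)=0$.*

*(c) Permuting the multiplicities of an exceptional curve gives an exceptional curve.*

**Proof:** (a) Curves of negative square lie in $\Gamma_X$. These include $D$ if $n\ge10$. If $n\le9$, then $D$ is nef and $h^0(D)=10-n$. Any other $C\in\Gamma_X$ would be nef by (A1), so $C^2+C\cdot D=0$ and $C$ would be disjoint from $D$. Since $h^2(C-D)=h^0(-C)=0$, the space $H^1(C)$ would then map onto $H^1(\mathcal O_D)\neq0$, contrary to (A2).

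(b) Let $n\ge3$. In every configuration $L'=(L'-E_1'-E_2')+E_1'+E_2'$, so $G\cdot L'\ge0$. Choose a configuration minimizing $G\cdot L'$, and sort the multiplicities. Then $G$ is standard with all $g_i\ge0$, so it is effective by (1). It meets all curves of negative square nonnegatively, so it is nef. For $n=2$, use (1) with $g_3=0$.

(c) Let $n\ge3$. In the same way, an exceptional curve $C$ is standard in some configuration. It is then one of the $E_i'$, since otherwise (1) gives $C^2\ge0$. So the exceptional curves form the orbit $WE_n$. For $n=2$, formula (1) with $g_3=0$ leaves only $E_1$, $E_2$ and $L-E_1-E_2$. ◇

For $n=8$ the orbit $WE_8$ is classical [M, §26]. Up to permutation it is as follows.

| $C$ | $E_8$ | $(1;1^2,0^6)$ | $(2;1^5,0^3)$ | $(3;2,1^6,0)$ | $(4;2^3,1^5)$ | $(5;2^6,1^2)$ | $(6;3,2^7)$ |
|---|---|---|---|---|---|---|---|
| $\lambda_C$ | 0 | 0 | 1 | 1 | 2 | 2 | 3 |
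| $\Lambda_C$ | 0 | 1 | 1 | 2 | 2 | 3 | 3 |

For $n<8$, every exceptional curve appears here after padding with zeros.

Our only vanishing result beyond (A2) is Ramanujam's connectedness argument [R]. A nonzero class is *primitive* if it is not divisible by an integer greater than 1.

**Lemma 2.2:** *Let $A$ be effective and nef. If $A^2>0$ or $A$ is primitive, then $h^1(K+A)=0$.*

**Proof:** By duality and $h^1(\mathcal O_X)=0$, we have $h^1(K+A)=h^0(\mathcal O_A)-1$. Choose a maximal divisor $0<B\le A$ with $h^0(\mathcal O_B)=1$, and suppose that $B'=A-B$ is nonzero. A component $C$ of $B'$ with $B\cdot C>0$ would contradict maximality, by the sequence $0\to\mathcal O_C(-B)\to\mathcal O_{B+C}\to\mathcal O_B\to0$. So $B\cdot B'\le0$. Since $A$ is nef, it follows that $B^2\ge0$ and $B'^2\ge0$. By the Hodge index theorem, $A^2=0$ and $B=tA$ with $0<t<1$. This contradicts the hypothesis. ◇

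Let $M$ be the kernel of $H^0(L)\otimes\mathcal O_X\to\mathcal O_X(L)$. It is the pullback of $\Omega_{\mathbf P^2}(1)$, and has rank 2 and determinant $\mathcal O_X(-L)$. Twisting by $F$ gives
$$\ker\mu_F=H^0(M(F)),\qquad \operatorname{cok}\mu_F\subseteq H^1(M(F)),\ \text{ with equality if } h^1(F)=0.\tag{2}$$
If $F$ is effective and nef, then
$$\dim\operatorname{cok}\mu_F-\dim\ker\mu_F=\chi(F+L)-3\chi(F)=F\cdot L+F\cdot K-F^2.\tag{3}$$
For $n\ge2$ we write $\ell$ for the exceptional curve $L-E_1-E_2$.

**Lemma 2.3:** *There are exact sequences*
$$0\to\mathcal O_X(E_i-L)\to M\to\mathcal O_X(-E_i)\to0,\tag{4}$$
$$0\to\mathcal O_X(E_1-L)\oplus\mathcal O_X(E_2-L)\to M\to\mathcal O_\ell(-1)\to0.\tag{5}$$

**Proof:** The Koszul relation between two lines through $p_i$ is a section of $M(L-E_i)$. It vanishes nowhere, because $|L-E_i|$ has no base points. Taking determinants identifies the quotient in (4).

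The composite $\mathcal O_X(E_2-L)\to M\to\mathcal O_X(-E_1)$ is nonzero, because $E_1-E_2$ is not effective. It is therefore multiplication by the equation of $\ell$, with cokernel $\mathcal O_\ell(-1)$. This gives (5). ◇

**Lemma 2.4:** *Let $\mathcal N$ be a line bundle of degree $t$ on a curve $C\in\Gamma_X$.*

*(a) If $t<\lambda_C$, then $H^0(M\otimes\mathcal N)=0$.*

*(b) If $C$ is exceptional and $t\ge\Lambda_C-1$, or if $C=D$ and $t\ge2$, then $H^1(M\otimes\mathcal N)=0$.*

**Proof:** On $E_i$ the bundle $M$ is trivial. For any other exceptional curve, restrict (4) with $i$ chosen so that $C\cdot E_i=m_C$. This makes $M\otimes\mathcal N$ an extension of line bundles of degrees $t-m_C$ and $t-(d_C-m_C)$ on $\mathbf P^1$, and both claims follow.

Let $C=D$. If $t\le1$, then $h^0(\mathcal N)\le1$. No nonzero linear form vanishes on $D$, so $H^0(\mathcal N)\otimes H^0(L)\to H^0(\mathcal N(L))$ is injective. This is (a). Since $M^*\cong M(L)$, the space $H^1(M\otimes\mathcal N)$ is dual to $H^0(M\otimes\mathcal N^{-1}(L))$. As $\mathcal N^{-1}(L)$ has degree $3-t$, (b) follows from (a). ◇

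**Proposition 2.5:** *If $C\in\Gamma_X$ and $F\cdot C<\lambda_C$, then $\ker\mu_{F-C}\cong\ker\mu_F$.*

**Proof:** By Lemma 2.4(a), every section of $M(F)$ vanishes on $C$. Now use (2). ◇

We turn to the nice case.

**Lemma 2.6:** *Let $n\ge2$, and let $F=(d;m_1,\dots,m_n)$ be monotone, with $m_1\ge1$ and $F\cdot C\ge\Lambda_C$ for all $C\in\Gamma_X$. Let $q$ be the number of indices $i$ with $m_i=m_1$, and put $G_j=F-L+E_j$ for $j\le q$.*

*(a) If $h^1(G_j)=0$ for some $j$, then $H^1(M(F))=0$.*

*(b) For each $C\in\Gamma_X$ there is a $j\le q$ with $G_j\cdot C\ge0$.*

**Proof:** (a) Every $C\in\Gamma_X$ has $C\cdot E_j\le\Lambda_C$. So $h^1(F-E_j)=0$ by Lemma 2.1(b), and (4) gives the claim.

(b) If $C$ is $D$ or some $E_i$, take $j=1$. Otherwise choose $i$ with $C\cdot E_i=m_C$. If $i\le q$, then $G_i\cdot C=F\cdot C-(d_C-m_C)\ge0$. If $i>q$, let $C'$ be the exceptional curve obtained by exchanging the first and $i$th multiplicities of $C$. Then $G_1\cdot C'\ge0$ by the same computation, and
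$$G_1\cdot C=G_1\cdot C'+(m_1-1-m_i)(m_C-C\cdot E_1)\ge0.\qquad◇$$

**Proposition 2.7:** *If $F$ is monotone and $F\cdot C\ge\Lambda_C$ for all $C\in\Gamma_X$, then $\mu_F$ has maximal rank.*

**Proof:** If $h^0(F)=0$, then $\mu_F$ is injective. Assume that $F$ is effective; we show that $\mu_F$ is surjective. If $n\le1$ or $m_1=0$, this holds because the corresponding ideal, $R$ or a power of $I(p_1)$, is generated in a single degree. Otherwise Lemma 2.6 applies, and by (2) it is enough to show $H^1(M(F))=0$.

If $q=1$, then $h^1(G_1)=0$ by Lemmas 2.6(b) and 2.1(b).

Let $q\ge2$ and $n\le8$. The table shows that $(L-E_1)\cdot C\le\Lambda_C+1$ for every exceptional curve $C$. Hence $G_1-K$ is effective and nef, by Lemma 2.1(b). It is primitive, since its product with $E_2-E_1$ is 1. So $h^1(G_1)=0$ by Lemma 2.2.

In both cases Lemma 2.6(a) finishes the proof. The remaining case, $q\ge2$ and $n\ge9$, is Proposition 4.3. ◇

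## 3. Eight Points: Part (c)

In this section $n=8$, so $\Gamma_X$ is the set of exceptional curves. Put
$$P=-K+E_8=(3;1^7,0),\qquad H=2P-L-K=(8;3^7,1).$$
The class $P=D+E_8$ is nef, since $P\cdot D=2$ and $P\cdot E_8=0$. The class $H$ is the sum of the exceptional curves $(3;1^6,2,0)$ and $(5;2^6,1^2)$, which meet once. So $H$ is nef and $H^2=0$.

**Lemma 3.1:** *There is an exact sequence $0\to\mathcal O_X(-P)\to M\to\mathcal O_X(P-L)\to0$.*

**Proof:** We need a nowhere vanishing section of $M(P)$. Since $P\cdot L+P\cdot K-P^2=-1$, there is a nonzero section $s$, by (2) and (3). For $i=1,2$, sequence (4) gives
$$0\to\mathcal O_X(P-L+E_i)\to M(P)\to\mathcal O_X(P-E_i)\to0.$$
The left term has no sections, because $H\cdot(P-L+E_i)=-2$. So $s$ has nonzero image in $H^0(P-E_i)$, and its zeros lie on the exceptional cubic $P-E_i$. But these two cubics are disjoint, since $(P-E_1)\cdot(P-E_2)=0$. ◇

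**Proposition 3.2:** *Let $F$ be monotone. Assume that $F\cdot C\ge\lambda_C$ for every exceptional curve $C$, and that $F\cdot C<\Lambda_C$ for at least one. Then $F$ is effective and nef, so (3) holds. Moreover:*

*(i) if $F\cdot\ell=0$, then $\dim\operatorname{cok}\mu_F=h^1(F-L+E_1)+h^1(F-L+E_2)$;*

*(ii) if $F=P+rH$ with $r\ge0$, then $\dim\ker\mu_F=r+1$ and $\dim\operatorname{cok}\mu_F=r$;*

*(iii) in all other cases $\mu_F$ is surjective.*

**Proof:** By Lemma 2.1(b), $F$ is effective and nef, so $\operatorname{cok}\mu_F=H^1(M(F))$. Statement (i) follows from (5), since $\mathcal O_\ell(-1)$ has no cohomology. For the rest we use the sequence
$$0\to\mathcal O_X(F-P)\to M(F)\to\mathcal O_X(F+P-L)\to0\tag{6}$$
given by Lemma 3.1.

(ii) Here the outer terms of (6) are $rH$ and $K+(r+1)H$. The first has $h^0=\chi(rH)=r+1$. The second has no sections, since it meets $H$ negatively. So $\dim\ker\mu_F=r+1$. The right side of (3) is $(3+8r)-(2+2r)-(2+6r)=-1$, so $\dim\operatorname{cok}\mu_F=r$.

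(iii) Now $F\cdot\ell\ge1$. We show that both outer terms of (6) have $h^1=0$.

*The right term.* Put $N=2F-L-K$. The table gives $2\lambda_C\ge C\cdot L-1$, so $N$ meets every exceptional curve nonnegatively. We have
$$F+P-L=K+A,\qquad\text{where } A=\tfrac12(N+H),$$
and both $N$ and $A$ are effective and nef by Lemma 2.1(b). Suppose $A^2=0$. Then $N\cdot H=0$, so $N=tH$ with $t\ge0$ by the Hodge index theorem. Hence $F-P=\frac12(N-H)=rH$ with $r\ge-\frac12$, and $r=(F-P)\cdot E_8$ is an integer. This puts us in case (ii). So $A^2>0$, and Lemma 2.2 applies.

*The left term.* Since $F-P=K+(F-E_8)$, it suffices by Lemmas 2.1(b) and 2.2 to show that $F-E_8$ meets every exceptional curve $C$ nonnegatively and is primitive.

By the table, $C\cdot E_8\le\lambda_C\le F\cdot C$ unless $C$ is a line through $p_8$ or a cubic singular at $p_8$. For such a line, monotonicity gives $F\cdot C\ge F\cdot\ell\ge1$. Such a cubic is $C=-K+E_i-E_8$, so monotonicity gives $F\cdot C\ge-K\cdot F$. From $-2K=\ell+(5;1^2,2^6)$ we get $-2K\cdot F\ge1+2$, and so $F\cdot C\ge2$. Thus $(F-E_8)\cdot C\ge0$ in all cases.

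Finally, take $C$ with $F\cdot C<\Lambda_C$. Then $C$ has odd degree and $F\cdot C=\lambda_C$. Sorting the multiplicities of $C$ does not increase $F\cdot C$, so we may take $C$ monotone. It is not $\ell$, so it is $(3;2,1^6,0)$ or $(5;2^6,1^2)$. In both cases $(F-E_8)\cdot C=1$, so $F-E_8$ is primitive. ◇

This completes the proof of Theorem 1.1 for $n\le8$.

## 4. The Nice Case for Nine or More Points

Here $n\ge9$, and $F$, $q$ and $G_1,\dots,G_q$ are as in Lemma 2.6, with $q\ge2$. Note that $G_j\cdot D=F\cdot D-2\ge0$. We shall put some $G_j$ in standard form. We then find that either $h^1(G_j)=0$, or the obstruction lies on a fixed divisor, which the following lemma lets us remove. Its proof is a curve by curve induction of the kind used for surface singularities [L].

**Lemma 4.1:** *If $Y$ is an effective divisor with $h^0(Y)=1$, then $H^1(M(F)|_Y)=0$.*

**Proof:** Assume $Y\neq0$. All its components lie in $\Gamma_X$. We claim that $Y$ has a component $C$ such that either $C$ is exceptional and $Y\cdot C\le0$, or $C=D$ and $(Y-D)\cdot D\le0$.

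Suppose not. Put $Y'=Y-D$ if $D$ is a component of $Y$, and $Y'=Y$ otherwise. Then $Y'$ meets each of its components nonnegatively, and $Y'\cdot D>0$. So $h^0(Y)\ge h^0(Y')\ge\chi(Y')>1$, a contradiction.

For such a $C$, Lemma 2.4(b) shows that the left term of
$$0\to M(F+C-Y)|_C\to M(F)|_Y\to M(F)|_{Y-C}\to0$$
has $H^1=0$. The right term has $H^1=0$ by induction. ◇

Two distinct simple roots of a configuration have product 0 or 1. Joining those with product 1 gives a tree, the *diagram*. It is the chain $\beta_1',\dots,\beta_{n-1}'$ with $\beta_0'$ attached to $\beta_3'$.

Let $T$ be the real span of the classes $G_i-G_j=E_i-E_j$ with $i,j\le q$. Call a configuration *adapted* if a set $J$ of its simple roots spans $T$. The original configuration is adapted.

The integral classes of square $-2$ in $T$ are the $E_i-E_j$, which we regard as arrows from $i$ to $j$. Since $J$ is a basis of $T$, its arrows form a tree on $\{1,\dots,q\}$. No two of them share a head or share a tail, as their product would then be $-1$. So they form a directed path. This has three consequences:

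* $J$ is a connected chain in the diagram;
* each nonzero $G_i-G_j$ is, up to sign, the sum of a connected piece of $J$;
* if the path ends at $j$, then $G_j$ meets every member of $J$ nonnegatively.

The sum of a connected chain of simple roots has the form $E_a'-E_b'$ or $L'-E_a'-E_b'-E_c'$. With Lemma 2.6(b), this shows that in an adapted configuration, for each $a$,
$$\text{the integers } G_1\cdot E_a',\dots,G_q\cdot E_a' \text{ differ by at most 1, and the largest is nonnegative.}\tag{7}$$

The descent step in the next proof is the elementary move of Howlett [Ho] and Deodhar [D].

**Lemma 4.2:** *Some $G_j$ is standard in some adapted configuration.*

**Proof:** If $q\ge9$, then $2\le F\cdot D\le3d-9m_1$. So $d-1\ge3m_1$, and $G_q$ is standard in the original configuration.

Let $q\le8$. The class $\bar G=G_1+\dots+G_q$ is orthogonal to $T$. For a configuration put $\rho=\sum_a aE_a'$; this class meets each simple root positively. By (7), we can choose an adapted configuration that minimizes the integer $\bar G\cdot\rho$. We claim that $\bar G\cdot\beta\ge0$ for each of its simple roots $\beta$.

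Suppose $\bar G\cdot\beta<0$. The set $\Delta=J\cup\{\beta\}$ has at most 8 elements, so its diagram is a union of Dynkin diagrams of types A, D and E. Thus $\Delta$ is a base of a finite root system. Choose $w$ in its Weyl group so as to minimize $\bar G\cdot w\rho$. Comparing $w$ with the reflection in $\beta$ gives $\bar G\cdot w\rho<\bar G\cdot\rho$. Comparing $w$ with $ws_\gamma$, where $s_\gamma$ is the reflection in $\gamma\in\Delta$, gives $\bar G\cdot w\gamma\ge0$.

Each member of $J$ is a combination of the base $w\Delta$ with coefficients of one sign. Being orthogonal to $\bar G$, it involves only those $w\gamma$ that are orthogonal to $\bar G$. These lie in $\operatorname{span}(\Delta)\cap\bar G^\perp=T$, and so they span $T$. Hence $w$ carries our configuration to an adapted one with a smaller value of $\bar G\cdot\rho$. This contradiction proves the claim.

A simple root $\beta\notin J$ is joined to at most one member of $J$, because the diagram is a tree. So the integers $G_j\cdot\beta$ differ by at most 1. Their sum is nonnegative, and hence so is each of them. The $G_j$ that meets all members of $J$ nonnegatively is therefore standard. ◇

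**Proposition 4.3:** *We have $H^1(M(F))=0$.*

**Proof:** Let $G=\delta L'-\sum g_aE_a'$ be the standard class given by Lemma 4.2. By (7), all $g_a\ge-1$.

If $g_n\ge0$, then $G$ is effective and nef, by (1) and $G\cdot D\ge0$. If $g_3=-1$, then $G-K$ is effective and nef by (1), and it is primitive because its product with some $E_i-E_j$ is 1. In both cases $h^1(G)=0$, by (A2) or Lemma 2.2, and Lemma 2.6(a) applies.

There remains the case $g_3\ge0$, $g_n=-1$, in which $G$ is effective by (1). By (7), $E_n'$ is not orthogonal to $T$, so the chain $J$ contains $\beta_{n-1}'$. Hence $J$ is $\{\beta_{n-q+1}',\dots,\beta_{n-1}'\}$ or $\{\beta_0',\beta_3',\dots,\beta_{n-1}'\}$. Accordingly, $J$ consists of the consecutive differences of $q$ disjoint exceptional curves $C_1,\dots,C_q$, namely
$$E_{n-q+1}',\dots,E_n'\qquad\text{or}\qquad L'-E_1'-E_2',\ E_3',\dots,E_n'.$$
The reflections in $J$ permute the $G_j$, and the group they generate is transitive on the $C_i$. So by (7) with $a=n$, every $G_j\cdot C_i$ is 0 or $-1$.

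Let $S_j$ be the sum of those $C_i$ with $G_j\cdot C_i=-1$. The class $G'=G_j-S_j$ is orthogonal to all the $C_i$. It does not depend on $j$, since $T$ lies in the span of the $C_i$. It is effective, since $G$ is effective and contains each curve that it meets negatively.

Thus $G'$ is the pullback of an effective class on the surface obtained by contracting the $C_i$. Pulling back the moving and fixed parts of that class gives $G'=B+Y$. Here $B$ is effective, nef and orthogonal to the $C_i$, and $Y$ is effective with $h^0(Y)=1$.

Now $G_j-Y=B+S_j$ has degree $-1$ on each component of $S_j$. So $h^1(G_j-Y)=h^1(B)=0$ for every $j$. Also $\ell$ is not a component of $S_1$, since $G_1\cdot\ell=F\cdot\ell\ge0$. Hence
$$(F-Y)\cdot\ell=(G_1-Y)\cdot\ell=(B+S_1)\cdot\ell\ge0.$$
Twisting (5) by $F-Y$ therefore gives $H^1(M(F-Y))=0$. Together with Lemma 4.1, this gives $H^1(M(F))=0$. ◇

## 5. Examples

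**Example 5.1:** Let $Z=4(p_1+\dots+p_7)+p_8$ for general points, and put $F_d=(d;4^7,1)$. For $d\le10$ we have $F_d\cdot H<0$, so $(I_Z)_d=0$. Next, $F_{11}=P+H$ has $h^0=7$, and $\mu_{F_{11}}$ has a kernel of dimension 2 and a cokernel of dimension 1. For $d\ge12$ the class $F_d$ is in the nice case, and $\mu_{F_d}$ is surjective. The minimal free resolution is therefore
$$0\to R[-13]^5\oplus R[-12]^2\to R[-12]\oplus R[-11]^7\to I_Z\to0.$$

**Example 5.2:** We show why part (a) needs care when $m_1=m_2$. For $n=8$, the class $F=(9;3^8)$ is in the nice case. Yet $F-L+E_1$ is not nef, since it meets the exceptional curve $(5;1,2^6,1)$ in $-1$.

For larger $n$ even the vanishing of $h^1(F-L+E_1)$ can fail. Take $F=(18;7^6,1^{10})$ on a good surface with $n=16$. For $j\le6$, let $C_j$ be the conic through the five points of $p_1,\dots,p_6$ other than $p_j$. Then
$$G_j=F-L+E_j=D+(C_1+\dots+C_6)+C_j,$$
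so $C_j$ is the only exceptional curve that $G_j$ meets negatively. Hence $F\cdot C\ge d_C-m_C$ for every exceptional curve $C$ of positive degree.

Writing $F-E_1=G_j+(L-E_1-E_j)$ for $j=2$ and for $j=3$ shows that $F-E_1$ meets every exceptional curve nonnegatively. Since $F$ is monotone, this gives $F\cdot C\ge m_C$. Finally $F\cdot D=2$, so $F$ is in the nice case.

However, $G_1$ is effective and $\chi(G_1)=171-21-140-10=0$, so $h^1(G_1)>0$. The map $\mu_F$ is surjective nonetheless, by Proposition 4.3.
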